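\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newcommand{\goto}[1]{\xrightarrow{#1}}
\newcommand{\init}{\mathsf{init}}
\newcommand{\nx}{\mathsf{next}}
\newcommand{\Halt}{\mathsf{Halt}}
\newcommand{\Row}{\mathsf{Row}}
\newcommand{\Yes}{\mathit{Yes}}
\newcommand{\No}{\mathit{No}}
\newcommand{\Pass}{\mathit{Pass}}
\newcommand{\Fail}{\mathit{Fail}}
\newcommand{\act}[1]{\mathsf{#1}}
\newcommand{\mV}{\mathsf{V}}
\newcommand{\mP}{\mathsf{P}}
\newcommand{\mF}{\mathsf{F}}
\newcommand{\Lang}{\mathcal{L}}

\title{\bf Undecidability of the Laws of ACP\\ from Trace to Bisimulation Semantics}
\author{Claude}
\date{Autonomous unpublished manuscript}

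\begin{document}
\maketitle

\begin{abstract}
Congruence formats guarantee that equational reasoning about processes is sound. This paper shows that it cannot in general be complete. We give a finite set of actions and a communication function for which the valid equations of ACP, without recursion or silent steps, form a $\Pi^0_1$-complete set. This holds for each semantics in the linear time -- branching time spectrum from traces to bisimulation. Hence ACP has no recursively enumerable $\omega$-complete axiomatization for any of them. For bisimulation, handshaking communication and a single variable suffice. In contrast, validity modulo bisimulation is decidable if one non-communicating action cannot be encapsulated, as is the case in CCS. As an application, no decidable rule format admits exactly the specifications for which a decorated trace preorder is a precongruence.
\end{abstract}

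\section{Introduction}

A {\em process algebra} describes concurrent systems by means of terms. Transition rules assign a labelled transition system to each closed term, and a semantic equivalence tells which of these systems count as the same. The common equivalences, based on traces, decorated traces, simulations or bisimulations, make up the {\em linear time -- branching time spectrum} of {\sc van Glabbeek} \cite{vG01}. The aim of the algebraic approach is to establish such equivalences by calculating with equations.

For these calculations to be {\em sound}, the equivalence must be a congruence. This can often be read off from the shape of the transition rules. The format of {\sc de Simone} \cite{dS85} and the GSOS format of {\sc Bloom, Istrail \& Meyer} \cite{BIM95} serve this purpose for bisimulation, and {\sc Bloom, Fokkink \& van Glabbeek} \cite{BFG04} gave formats for ready simulation and the decorated trace semantics.

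One also wants the calculations to be {\em complete}. For equations between closed terms this is well understood. {\sc Hennessy \& Milner} \cite{HM85} axiomatized bisimulation for finite CCS processes, {\sc Bergstra \& Klop} \cite{BK84} obtained a finite axiomatization with their {\em Algebra of Communicating Processes} (ACP), and {\sc Aceto, Bloom \& Vaandrager} \cite{ABV94} showed how to generate axioms from any GSOS specification. The {\em laws} of a process algebra, however, are equations with variables. An axiomatization is {\em $\omega$-complete} if it proves each equation all of whose closed instances are provable. A finite axiomatization that proves precisely the valid equations is a {\em finite basis}.

The search for such axiomatizations began in the 1980s; see the surveys \cite{AFIL05,AACIL21}. For choice and prefixing alone, the existence of a finite basis has been determined throughout the spectrum \cite{CFLN08}. For parallel composition modulo bisimulation, {\sc Moller} \cite{Mo89} found a finite basis for interleaving with the left merge, and {\sc Fokkink \& Luttik} \cite{FL00} added sequential composition. {\sc Aceto, Fokkink, Ing\'olfsd\'ottir \& Luttik} \cite{AFIL09} treated CCS communication without restriction, and {\sc Aceto, Ing\'olfsd\'ottir, Luttik \& van Tilburg} \cite{AILT08} treated restriction without communication. ACP combines communication and restriction (there called encapsulation). To our knowledge it has remained open whether its laws have a finite basis, and even whether they are decidable. A second line of work proves laws directly from the transition rules, by {\em formal hypothesis} bisimulations \cite{dS85} and their refinements \cite{Re00,ACI12}. These methods are sound, and known to be incomplete in general.

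In this paper we show that no method can be complete. For a suitable finite set of actions and communication function, the set of laws of ACP is $\Pi^0_1$-complete, for each semantics in the spectrum from traces to bisimulation. So the laws cannot be enumerated, whatever auxiliary operators or effective proof rules one admits. The equations involved have one variable, which ranges over finite processes. They use only deadlock, prefixing, choice, merge and encapsulation, all of which are in de Simone's format.

We also identify what makes this possible for bisimulation. If one non-communicating action is exempt from encapsulation, then formal hypothesis bisimulation is complete and the laws are decidable. So the laws of recursion-free CCS modulo strong bisimulation are decidable, while those of ACP are not.

The proof for bisimulation runs as follows. We construct an equation whose counterexamples must contain a halting computation of a Turing machine. There are two obstacles. A term without recursion has no control that lasts for more than a bounded number of steps. Moreover, an inequivalence is witnessed at a bounded depth, whereas we must constrain {\em every} branch of the counterexample, to a depth that is not known in advance. We therefore let the counterexample supply the control. It is made to contain {\em rulers}, which are processes that encode a configuration and that also act as testers. A ruler of length $n$, run in lockstep with another part of the counterexample, yields one of only two behaviours, according to whether all branches of that part pass a test at depth $n$. We use this to force the presence of a correct ruler of length $n+1$ for the next configuration. A finite process contains finitely many rulers, so the computation must halt. For the coarser semantics a simpler reduction works, in which two occurrences of the variable, moving at different speeds, act as the two ends of a queue.

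Some ingredients are borrowed. Expressing Boolean connectives by choices that the defender in the bisimulation game can exploit is the {\em defender's forcing} of {\sc Jan\v{c}ar \& Srba} \cite{JS08}. Rewarding one side for detecting an error in a claimed computation is familiar from the undecidability of transducer equivalence \cite{Gr68}. Recognizing subprocesses by their branching degree is a technique from \cite{Mo89,AFIL09}. The closest earlier undecidability result known to us is due to {\sc Liu} \cite{Li93}. It concerns the {\em solvability} of equations that contain finite-state processes, rather than the validity of recursion-free ones.

The paper is organized as follows. Sections~\ref{sec:lts} and~\ref{sec:acp} recall the equivalences and the language, and Section~\ref{sec:results} states the results. Section~\ref{sec:diseq} shows how to express properties of processes by disequations. Section~\ref{sec:rulers} introduces rulers, and Section~\ref{sec:crux} completes the proof for bisimulation. Section~\ref{sec:queue} deals with the other semantics, and Section~\ref{sec:tau} with the decidable case. Section~\ref{sec:appl} draws consequences for axiomatizations and rule formats. Section~\ref{sec:ext} lists what remains open.

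\section{Equivalences on labelled transition systems}\label{sec:lts}

A {\em process} is a state in a labelled transition system over a set $A$ of actions. If $p\goto{a}p'$, then $p'$ is an {\em ($a$-)successor} of $p$. The set of actions $a$ for which $p$ has an $a$-successor is $\init(p)$. A {\em trace} of $p$ is the sequence of labels of a finite path from $p$.

\begin{definition}
A relation $R$ on processes is a {\em simulation}, or {\em $1$-nested simulation}, if $pRq$ and $p\goto{a}p'$ imply that $q\goto{a}q'$ for some $q'$ with $p'Rq'$. A simulation $R$ is
\begin{itemize}
\item a {\em ready simulation} if $pRq$ implies $\init(p)=\init(q)$;
\item an {\em $(n+1)$-nested simulation} if $R^{-1}$ is contained in an $n$-nested simulation;
\item a {\em bisimulation} if $R^{-1}$ is a simulation.
\end{itemize}
The resulting preorders are written $\sqsubseteq_{RS}$, $\sqsubseteq_{nS}$ and $\sim$. Inclusion of traces is written $\sqsubseteq_T$. A {\em possible future} of $p$ consists of a trace of $p$ and the set of traces of a process that $p$ can reach by that trace. Inclusion of possible futures is written $\sqsubseteq_{PF}$. The kernel of a preorder $\sqsubseteq_N$ is written $=_N$.
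\end{definition}

The completed trace, failure ($F$), readiness ($R$), failure trace ($FT$) and ready trace ($RT$) preorders are defined in \cite{BFG04,vG01}. They all lie between $\sqsubseteq_{RS}$ and $\sqsubseteq_T$. The same is true of every other semantics in the spectrum of \cite{vG01} below bisimulation, except for $2$-nested simulation and possible futures. One has ${=_{2S}}\subseteq{=_{PF}}$.

We often use that $p\sim q$ iff, for each $a$, the $a$-successors of $p$ and of $q$ represent the same set of $\sim$-classes. The {\em degree} of $p$ is the number of pairs $(a,C)$ such that the $\sim$-class $C$ contains an $a$-successor of $p$. Bisimilar processes have the same degree.

A {\em formula} is a finite formula of Hennessy--Milner logic \cite{HM85}, built from $\top$, $\neg$, $\wedge$ and $\langle a\rangle$. Over a finite set of actions, formulas can express that $\init(p)$ is a given set, and can quantify over paths of a given length.

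\section{The algebra of communicating processes}\label{sec:acp}

\begin{definition}
A {\em communication structure} $(A,\gamma)$ is a finite set $A$ of actions with a partial binary operation $\gamma$ that is commutative and associative. Actions $a$ and $b$ {\em communicate} if $\gamma(a,b)$ is defined. The structure is {\em handshaking} if no value of $\gamma$ communicates with any action. The terms of the language $\Lang(A,\gamma)$ are
\[
t ::= 0 \mid x \mid a.t \mid t+t \mid t\parallel t \mid \partial_H(t)\qquad(a\in A,\ H\subseteq A),
\]
where $x$ is a variable. The transition rules are in Table~\ref{tab:rules}. We write $\nabla_S$ for $\partial_{A\setminus S}$.
\end{definition}

\begin{table}[ht]
\[
\begin{array}{c}
a.x\goto{a}x\qquad
\dfrac{x\goto{a}x'}{x+y\goto{a}x'}\qquad
\dfrac{y\goto{a}y'}{x+y\goto{a}y'}\qquad
\dfrac{x\goto{a}x'}{\partial_H(x)\goto{a}\partial_H(x')}\ (a\notin H)\\[4ex]
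\dfrac{x\goto{a}x'}{x\parallel y\goto{a}x'\parallel y}\qquad
\dfrac{y\goto{a}y'}{x\parallel y\goto{a}x\parallel y'}\qquad
\dfrac{x\goto{a}x'\quad y\goto{b}y'}{x\parallel y\goto{c}x'\parallel y'}\ (\gamma(a,b)=c)
\end{array}
\]
\caption{Transition rules for $\Lang(A,\gamma)$}\label{tab:rules}
\end{table}

The rules apply to arbitrary processes as arguments, and $\sim$ is a congruence for them. Up to $\sim$, the closed terms denote exactly the {\em finite} processes, that is, the finite acyclic ones.

\begin{definition}
An equation $t=u$ is {\em valid} modulo an equivalence $\approx$ if $\sigma(t)\approx\sigma(u)$ for all closed substitutions $\sigma$.
\end{definition}

Each equivalence of the spectrum is decidable on finite processes, so validity is in $\Pi^0_1$.

The language $\Lang(A,\gamma)$ is a fragment of ACP \cite{BK84}: $0$ is the deadlock $\delta$, and prefixing is a special case of sequential composition. In ACP a variable may stand for a process that terminates successfully. This is neutralized by writing $x\cdot\delta$ for each variable $x$. Up to $\sim$, the closed instances of $x\cdot\delta$ are precisely the closed terms of $\Lang(A,\gamma)$, and on them the operators of ACP obey Table~\ref{tab:rules}. So an equation is valid in $\Lang(A,\gamma)$ iff its translation is valid in ACP, and lower bounds carry over.

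\section{Undecidability and decidability results}\label{sec:results}

\begin{theorem}\label{thm:bis}
There is a handshaking communication structure for which validity modulo bisimulation is $\Pi^0_1$-complete, already for equations in one variable.
\end{theorem}

\begin{theorem}\label{thm:spectrum}
There is a communication structure for which validity of equations in one variable modulo an equivalence $\approx$ is $\Pi^0_1$-hard in each of the following cases:
\begin{enumerate}
\item[(a)] ${=_{RS}}\subseteq{\approx}\subseteq{=_T}$;
\item[(b)] $\approx$ is $=_{nS}$ for some $n\geq 1$;
\item[(c)] ${=_{2S}}\subseteq{\approx}\subseteq{=_{PF}}$.
\end{enumerate}
\end{theorem}

Both results persist when a structure $(A,\gamma)$ is enlarged by actions and by communications that involve a new action: one replaces $x$ by $\nabla_A(x)$. Taking the disjoint union of the two structures gives the following.

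\begin{corollary}\label{cor:acp}
There is a communication structure for which the set of valid equations of ACP is $\Pi^0_1$-complete, for each semantics in the spectrum from traces to bisimulation.
\end{corollary}

Now let $\tau\in A$ be an action that communicates with no action; it may be a value of $\gamma$. The language $\Lang_\tau(A,\gamma)$ admits $\partial_H$ only if $\tau\notin H$. In addition it has a relabelling operator for each function $A\to A$ that fixes $\tau$. Recursion-free CCS over a finite set of names is contained in such a language.

\begin{theorem}\label{thm:tau}
Validity modulo bisimulation is decidable for every language $\Lang_\tau(A,\gamma)$.
\end{theorem}

Here $\sim$ is still strong bisimulation. In particular, adding to the structure of Theorem~\ref{thm:bis} one action that cannot be encapsulated makes its laws decidable.

\begin{theorem}\label{thm:format}
Let $N\in\{T,F,R,FT,RT\}$. The set of finite positive GSOS specifications for which $\sqsubseteq_N$ is a precongruence is not recursively enumerable. This remains true for specifications in which all closed terms are finite processes.
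\end{theorem}

The proof of Theorem~\ref{thm:bis} occupies Sections~\ref{sec:diseq}--\ref{sec:crux}. The other three theorems are proved in Sections~\ref{sec:queue}, \ref{sec:tau} and~\ref{sec:appl}.

\section{Reducing properties of processes to disequations}\label{sec:diseq}

\subsection{The halting problem}

Fix a deterministic Turing machine with a one-way infinite tape and a $\Sigma^0_1$-complete halting problem. We may assume that it halts only on the leftmost cell, after erasing it. Configurations are words over the set $\Gamma$ of tape symbols and state--symbol pairs. Let $\Box\in\Gamma$ be the blank, and let $h\in\Gamma$ be the first letter of the halting configurations.

A {\em window} is an element of $(\Gamma\cup\{\rhd\})\times\Gamma\times(\Gamma\cup\{\lhd\})$, where $\rhd$ and $\lhd$ are end markers. The windows of $w=w_1\cdots w_n\in\Gamma^+$ are $W_j(w)=(w_{j-1},w_j,w_{j+1})$ for $1\leq j\leq n$, where $w_0=\rhd$ and $w_{n+1}=\lhd$. The next content of a cell is a function $f$ of its window. Put
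\[
\nx(w)=f(W_1(w))\cdots f(W_n(w))\,\Box .
\]
Suppose $w$ is a non-halting configuration with the head not on the last cell. Then $\nx(w)$ is the next configuration, and again the head is not on the last cell. Hence the set
\[
\Halt=\{w\in\Gamma^+\mid \nx^k(w)\text{ starts with }h\text{ for some }k\geq 0\}
\]
is $\Sigma^0_1$-complete.

\subsection{The communication structure}

There are three {\em modes} $\mV$, $\mP$ and $\mF$, for verify, pass and fail. The permitted {\em mode changes} are
\[
\mV\mV,\quad \mV\mP,\quad \mV\mF,\quad \mP\mP,\quad \mF\mP,\quad \mF\mF .
\]
There are also three {\em sorts} $i\in\mathbb{Z}/3\mathbb{Z}$. For each sort $i$ we take a separate copy $\Lambda_i$ of the following {\em data actions}:
\begin{itemize}
\item the {\em root actions} $\act{go}$ and $\act{stop}$;
\item a {\em cell action} $(m,m',W)$ for each mode change $mm'$ and window $W$;
\item an action $\act{end}_m$ for each mode $m$, and an action $\act{tail}$.
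\end{itemize}
A data action {\em agrees with} the window $W$ if it is a cell action whose own window has the form $(u,f(W),z)$ with $z\neq\lhd$.

\begin{definition}\label{def:gamma}
The set $A$ consists of the data actions, a {\em probe} $\bar a$ for each data action $a$, and two {\em outputs} $o$ and $o'$. Each communication has the result $o$. The unordered pairs that communicate are the following.
\begin{itemize}
\item A data action $a$ communicates with its probe $\bar a$.
\item A cell action $(m,m',W)$ of sort $i$ communicates with a data action $b$ of sort $i+1$ that is not a root action, unless $mm'=\mV\mF$ and $b$ agrees with $W$.
\end{itemize}
\end{definition}

Outputs do not communicate, so this is a handshaking structure. We put
\[
t\bowtie u=\nabla_{\{o,o'\}}(t\parallel u),\qquad
\langle t,u\rangle=o.t+o'.u,\qquad
X_i=\nabla_{\Lambda_i}(x).
\]
An {\em $i$-process} is a process all of whose traces lie in $\Lambda_i^*$. A process is {\em quiet} if its traces contain outputs only. Every instance of $X_i$ is an $i$-process, and every instance of $t\bowtie u$ is quiet.

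An $i$-process $d$ cannot move on its own in $d\bowtie u$. This gives the following rules of calculation, for $a\in\Lambda_i$ and $e\in\{o,o'\}$:
\begin{equation}\label{eq:calc}
\begin{aligned}
d\bowtie(u+u')&\sim (d\bowtie u)+(d\bowtie u'), &\qquad d\bowtie e.u&\sim e.(d\bowtie u),\\
d\bowtie \bar a.u&\sim\textstyle\sum_{d\goto{a}d'}o.(d'\bowtie u), & d\bowtie u&\sim u\quad\text{if $u$ is quiet.}
\end{aligned}
\end{equation}
Sums may be infinite here, when $d$ is infinitely branching.

\subsection{Tests, conjunction and universal quantification}

A {\em disequation} $s\neq t$ consists of two terms with no variable other than $x$. It {\em holds for} a process $p$ if $s\not\sim t$ when $x$ is interpreted as $p$.

\begin{lemma}\label{lem:test}
For each formula $\varphi$ over $\Lambda_i$ one can construct closed terms $T_\varphi$, $\Yes_\varphi$ and $\No_\varphi$ with the following properties. The terms $\Yes_\varphi$ and $\No_\varphi$ are quiet and not bisimilar. The term $T_\varphi$ contains only outputs and probes of sort $i$. For each $i$-process $p$,
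\[
p\bowtie T_\varphi\sim\Yes_\varphi\ \text{ if }p\models\varphi,\qquad\quad
p\bowtie T_\varphi\sim\No_\varphi\ \text{ otherwise.}
\]
\end{lemma}

\begin{proof}
By induction on $\varphi$. For $\top$ take $T=\Yes=0$ and $\No=o.0$. For $\neg\varphi$ keep $T_\varphi$, and exchange $\Yes_\varphi$ and $\No_\varphi$. For $\langle a\rangle\varphi$ take
\[
\No=o.\No_\varphi,\qquad \Yes=\No+o.\Yes_\varphi,\qquad T=\No+\bar a.T_\varphi .
\]
By (\ref{eq:calc}), $p\bowtie T\sim\No+\sum_{p\goto{a}p'}o.(p'\bowtie T_\varphi)$. The successors $p'$ that violate $\varphi$ add nothing new to $\No$, and the others add $o.\Yes_\varphi$. For $\varphi\wedge\psi$ take
\begin{gather*}
\No=o.\langle\Yes_\varphi,\No_\psi\rangle+o.\langle\No_\varphi,\Yes_\psi\rangle+o.\langle\No_\varphi,\No_\psi\rangle,\\
\Yes=\No+o.\langle\Yes_\varphi,\Yes_\psi\rangle,\qquad T=\No+o.\langle T_\varphi,T_\psi\rangle .
\end{gather*}
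Then $p\bowtie T\sim\No+o.\langle p\bowtie T_\varphi,\,p\bowtie T_\psi\rangle$. The last summand is new iff $p$ satisfies both formulas.
\end{proof}

So $X_i\bowtie T_\varphi\neq\No_\varphi$ holds iff $X_i\models\varphi$.

\begin{example}
The disequation $X_i\bowtie(\bar a.0+o.o.0)\neq o.0+o.o.0$ holds iff $X_i$ has no $a$-transition. Thus a disequation can forbid behaviour, although the transition rules have no negative premises.
\end{example}

\begin{lemma}\label{lem:and}
From finitely many disequations one can construct a disequation that holds for a process iff all of them do.
\end{lemma}

\begin{proof}
Given $s_1\neq t_1$ and $s_2\neq t_2$, take
\[
o.\langle s_1,s_2\rangle+o.\langle t_1,t_2\rangle\ \neq\ o.\langle s_1,t_2\rangle+o.\langle t_1,s_2\rangle .
\]
The two sides are bisimilar if $s_1\sim t_1$ or $s_2\sim t_2$. Conversely, if they are bisimilar, then $\langle s_1,s_2\rangle$ is bisimilar to $\langle s_1,t_2\rangle$ or to $\langle t_1,s_2\rangle$. So $s_2\sim t_2$ or $s_1\sim t_1$.
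\end{proof}

\begin{lemma}\label{lem:all}
Let $Z$, $l$ and $r$ be terms in $x$, such that all instances of $Z$ are $i$-processes. One can construct a disequation $\mathsf{All}(Z,l,r)$ that holds iff
\[
d\bowtie r\not\sim d'\bowtie l\qquad\text{for all $\act{go}$-successors $d$ and $d'$ of $Z$.}
\]
\end{lemma}

\begin{proof}
With $\act{go}$ of sort $i$, put $U=Z\bowtie\overline{\act{go}}.l$ and $M=Z\bowtie\overline{\act{go}}.(U+o.r)$. The disequation is $M+o.U\neq M$. Since $U$ is quiet, (\ref{eq:calc}) gives
\[
U\sim\sum_{d'}o.(d'\bowtie l),\qquad M\sim\sum_d o.\bigl(U+o.(d\bowtie r)\bigr),
\]
where $d$ and $d'$ range over the $\act{go}$-successors of $Z$. So $M+o.U\sim M$ iff $U+o.(d\bowtie r)\sim U$ for some $d$. This is the case iff $d\bowtie r\sim d'\bowtie l$ for some $d$ and $d'$.
\end{proof}

\section{Rulers}\label{sec:rulers}

\subsection{Recognizing a ruler}

All notions in this subsection exist once for each sort. Let $\Row(m,W)$ be the set of all cell actions of the form $(m,m',W)$.

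\begin{definition}\label{def:ruler}
Let $w\in\Gamma^+$ have length $n$. We define by downward induction on $j$ when an $i$-process $p$ has {\em type $(m,j)$} for $w$.
\begin{itemize}
\item It has type $(m,n+1)$ if $\init(p)=\{\act{end}_m\}$ and $\init(p')=\{\act{tail}\}$ for each successor $p'$.
\item For $1\leq j\leq n$, it has type $(m,j)$ if $\init(p)=\Row(m,W_j(w))$ and each $(m,m',W_j(w))$-successor has type $(m',j+1)$.
\end{itemize}
A {\em ruler for $w$} is a process of type $(\mV,1)$ for $w$.
\end{definition}

Being a ruler for a given word is expressible by a formula. Rulers for words of different lengths are not bisimilar, since their $\act{end}$ actions occur at different depths.

\begin{definition}\label{def:legal}
A transition $p\goto{a}p'$ of an $i$-process is {\em legal} if $\init(p')$ is as prescribed in Table~\ref{tab:legal}. A process is {\em legal to depth $k$} if each path from it of length at most $k$ consists of legal transitions.
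\end{definition}

\begin{table}[ht]
\[
\begin{array}{|l|l|}
\hline
a & \init(p')\\
\hline
\act{go} & \Row(\mV,(\rhd,v,z))\text{ for some $v\neq h$ and some $z$}\\
\act{stop} & \Row(\mV,(\rhd,h,z))\text{ for some $z$}\\
(m,m',(u,v,z))\text{ with }z\neq\lhd & \Row(m',(v,z,z'))\text{ for some $z'$}\\
(m,m',(u,v,\lhd)) & \{\act{end}_{m'}\}\\
\act{end}_m\text{ or }\act{tail} & \{\act{tail}\}\\
\hline
\end{array}
\]
\caption{Legal transitions $p\goto{a}p'$}\label{tab:legal}
\end{table}

Note that the target of a legal transition has at least one initial action, and that none of its initial actions is a root action. We need two formulas:
\begin{itemize}
\item $\lambda$ says that a process is legal to depth $3$;
\item $\mu$ says that its set of initial actions is $\Row(m,(u,\Box,\lhd))$ for some $m$ and $u$.
\end{itemize}
Let $w$ have length $n$. We say that $c$ {\em follows} $w$ if, for every path $c\goto{b_1}\cdots\goto{b_n}c'$, each $b_j$ agrees with $W_j(w)$ and $c'\models\mu$.

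\begin{lemma}\label{lem:recog}
Let $w$ have length $n$. Every ruler for $\nx(w)$ follows $w$. Conversely, let $X$ be an $i$-process that is legal to depth $n+3$ and whose initial actions are root actions. If a successor $c$ of $X$ follows $w$, then $c$ is a ruler for $\nx(w)$.
\end{lemma}

\begin{proof}
Write $v=\nx(w)$, so that $v_j=f(W_j(w))$ for $j\leq n$ and $v_{n+1}=\Box$. The first statement is immediate from the definitions.

For the converse, consider a path $c=c_1\goto{b_1}c_2\goto{b_2}\cdots\goto{b_{n+2}}c_{n+3}$. By legality, each shorter path from $c$ extends to such a path, and all its transitions are legal. The transition from $X$ to $c$ is legal too, so $\init(c_1)=\Row(\mV,W'_1)$ for a window $W'_1$ that starts with $\rhd$.

Suppose $j\leq n$ and $\init(c_j)=\Row(m,W'_j)$, so that $b_j=(m,m',W'_j)$ for some $m'$. As $b_j$ agrees with $W_j(w)$, the centre of $W'_j$ is $v_j$ and its last component is not $\lhd$. By legality, $\init(c_{j+1})=\Row(m',W'_{j+1})$, where the first two components of $W'_{j+1}$ are the last two of $W'_j$. Finally $c_{n+1}\models\mu$, so $W'_{n+1}$ ends in $\Box,\lhd$. It follows that $W'_j=W_j(v)$ for all $j\leq n+1$.

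By legality again, $\init(c_{n+2})=\{\act{end}_{m'}\}$, where $m'$ is the second mode of $b_{n+1}$, and $\init(c_{n+3})=\{\act{tail}\}$. This holds for every path, so $c$ has type $(\mV,1)$ for $v$.
\end{proof}

\subsection{Running a ruler}

Fix a sort $i$ and a formula $\varphi$ over $\Lambda_{i+1}$. Define quiet terms by
\[
\Pass_0=o.\Yes_\varphi,\qquad \Fail_0=o.\No_\varphi,\qquad
\Pass_{k+1}=o.\Pass_k,\qquad \Fail_{k+1}=o.\Pass_k+o.\Fail_k .
\]
By induction on $k$ we have $\Pass_k\not\sim\Fail_k$. For $s\in\{T_\varphi,\Yes_\varphi,\No_\varphi\}$ let
\[
B_\varphi(s)=\overline{\act{end}}_\mV.s+\overline{\act{end}}_\mP.\Yes_\varphi+\overline{\act{end}}_\mF.\No_\varphi ,
\]
where the three probes have sort $i$. For a term or process $d$, let $d^\circ$ be $\partial_H(d)$ with $H$ the set of all cell actions of the form $(\mV,\mF,W)$.

The next lemma is the heart of the construction. However $c$ branches, running a ruler against it has only two possible outcomes.

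\begin{lemma}\label{lem:run}
Let $d$ be a ruler of sort $i$ for a word $w$ of length $n$. Let $c$ be an $(i+1)$-process. Assume that each process reachable from $c$ in fewer than $n$ steps has some initial action, and has no root action among its initial actions. Let $s\in\{T_\varphi,\Yes_\varphi,\No_\varphi\}$.
\begin{enumerate}
\item[(a)] The process $d\bowtie(c\parallel B_\varphi(s))$ is bisimilar to $\Pass_n$ if, for every path $c\goto{b_1}\cdots\goto{b_n}c'$, each $b_j$ agrees with $W_j(w)$ and $c'\bowtie s\sim\Yes_\varphi$. Otherwise it is bisimilar to $\Fail_n$.
\item[(b)] The same holds for $d^\circ$ in place of $d$, with the condition on the $b_j$ omitted.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $1\leq j\leq n+1$ and $k=n+1-j$. Let $d_j$ have type $(m,j)$ for $w$, and let $c_j$ be reachable from $c$ in $j-1$ steps. Call $c_j$ {\em good} if, for every path $c_j\goto{b_j}\cdots\goto{b_n}c'$, each $b_\ell$ agrees with $W_\ell(w)$ and $c'\bowtie s\sim\Yes_\varphi$. Put $E=d_j\bowtie(c_j\parallel B_\varphi(s))$. We prove by induction on $k$:
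\begin{quote}
$E\sim\Pass_k$ if $m=\mP$, or if $m=\mV$ and $c_j$ is good. Otherwise $E\sim\Fail_k$.
\end{quote}
Part (a) is the case $j=1$. Observe that $c_j$ cannot communicate with the initial probes of $B_\varphi(s)$, which have sort $i$.

{\em Induction basis}: Let $k=0$. The only initial action of $d_j$ is $\act{end}_m$, and its only available partner is its probe. So $E$ has at least one transition, and each of them has the form $E\goto{o}d'\bowtie(c_j\parallel s')$. Here $s'$ is $s$, $\Yes_\varphi$ or $\No_\varphi$, for $m=\mV$, $\mP$ or $\mF$ respectively.

The only initial action of $d'$ is $\act{tail}$ of sort $i$. It communicates only with its own probe and with cell actions of sort $i-1$, and these never occur in $c_j\parallel s'$. So $d'$ never moves, and $E\sim o.(c_j\bowtie s')$. The claim follows by Lemma~\ref{lem:test} and (\ref{eq:calc}).

{\em Induction step}: Let $k>0$. The initial actions of $d_j$ are cell actions, so each transition of $E$ is a communication between $d_j$ and $c_j$. It has label $o$ and leads to $d_{j+1}\bowtie(c_{j+1}\parallel B_\varphi(s))$, where $d_{j+1}$ has type $(m',j+1)$. The process $c_j$ has at least one transition. Each of its transitions communicates with every mode change other than $\mV\mF$. We apply the induction hypothesis.
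\begin{itemize}
\item If $m=\mP$, the successors of $E$ are bisimilar to $\Pass_{k-1}$. So $E\sim\Pass_k$.
\item If $m=\mF$, both $\Pass_{k-1}$ and $\Fail_{k-1}$ occur among the successors, and nothing else does. So $E\sim\Fail_k$.
\item If $m=\mV$, each successor is bisimilar to $\Pass_{k-1}$ or $\Fail_{k-1}$. The former occurs, by the change $\mV\mP$. The latter occurs through $\mV\mF$ iff some initial action of $c_j$ does not agree with $W_j(w)$. It occurs through $\mV\mV$ iff some successor of $c_j$ is not good. Each transition of $c_j$ extends to a path of length $k$, so one of these two things happens iff $c_j$ is not good.
\end{itemize}
For (b), use the same argument without the change $\mV\mF$ and without the agreement condition.
\end{proof}

We now run a ruler against all successors of $X_{i+1}$. Using root probes of sort $i+1$, put
\[
K_\varphi(s)=X_{i+1}\parallel\bigl(\overline{\act{go}}.B_\varphi(s)+\overline{\act{stop}}.B_\varphi(s)\bigr).
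\]
For each sort $i$ we define the {\em legality test} $(l^\lambda_i,r^\lambda_i)$ and the {\em successor test} $(l^\mu_i,r^\mu_i)$ by
\[
\begin{aligned}
l^\lambda_i&=K_\lambda(T_\lambda)+K_\lambda(\Yes_\lambda), &\qquad r^\lambda_i&=K_\lambda(\No_\lambda)+K_\lambda(\Yes_\lambda),\\
l^\mu_i&=K_\mu(T_\mu)+K_\mu(\No_\mu), & r^\mu_i&=K_\mu(\No_\mu).
\end{aligned}
\]
From now on $X_i$ also denotes the process obtained by interpreting $x$.

\begin{lemma}\label{lem:two}
Let $d$ be a ruler of sort $i$ for a word $w$ of length $n$. Assume that $X_{i+1}$ is legal to depth $n+1$ and that its initial actions are root actions. If $X_{i+1}$ has no transitions, then the four processes below are bisimilar to $0$. Otherwise the following hold, where $\Pass_n$ and $\Fail_n$ refer to $\lambda$ in (a) and to $\mu$ in (b).
\begin{enumerate}
\item[(a)] $d^\circ\bowtie r^\lambda_i\sim o.\Pass_n+o.\Fail_n$. If $X_{i+1}$ is legal to depth $n+4$, then $d^\circ\bowtie l^\lambda_i\sim o.\Pass_n$. If not, then $d^\circ\bowtie l^\lambda_i\sim d^\circ\bowtie r^\lambda_i$.
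\item[(b)] $d\bowtie r^\mu_i\sim o.\Fail_n$. If some successor of $X_{i+1}$ follows $w$, then $d\bowtie l^\mu_i\sim o.\Pass_n+o.\Fail_n$. If not, then $d\bowtie l^\mu_i\sim d\bowtie r^\mu_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
An action of $d$ communicates neither with a root action nor with a probe of sort $i+1$. Hence
\[
d\bowtie K_\varphi(s)\sim\sum_c o.\bigl(d\bowtie(c\parallel B_\varphi(s))\bigr),
\]
where $c$ ranges over the successors of $X_{i+1}$. The same holds for $d^\circ$. By legality, each such $c$ meets the assumptions of Lemma~\ref{lem:run}, and has a path of length $n$.

So for $s=\No_\varphi$ each summand is $o.\Fail_n$. For $d^\circ$ and $s=\Yes_\lambda$ each summand is $o.\Pass_n$. For $d^\circ$ and $s=T_\lambda$, a summand $o.\Fail_n$ occurs iff some process at distance $n+1$ from $X_{i+1}$ violates $\lambda$. This means that $X_{i+1}$ is not legal to depth $n+4$. For $d$ and $s=T_\mu$, a summand $o.\Pass_n$ occurs iff some $c$ follows $w$. The lemma now follows from (\ref{eq:calc}).
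\end{proof}

\section{Crux}\label{sec:crux}

Let $w\in\Gamma^+$ have length $n$, and write $w^k$ for $\nx^k(w)$. This word has length $n+k$. Let $\chi_i$ be a formula over $\Lambda_i$ which says that
\begin{itemize}
\item all initial actions are root actions,
\item the process is legal to depth $n+3$, and
\item in case $i=0$, some successor is a ruler for $w$.
\end{itemize}
Consider the following nine disequations, three for each sort $i$:
\[
(\mathrm{I}_i)\ \ X_i\bowtie T_{\chi_i}\neq\No_{\chi_i},\qquad
(\mathrm{L}_i)\ \ \mathsf{All}(X_i^\circ,l^\lambda_i,r^\lambda_i),\qquad
(\mathrm{S}_i)\ \ \mathsf{All}(X_i,l^\mu_i,r^\mu_i).
\]
Let $s_w\neq t_w$ be their conjunction, as in Lemma~\ref{lem:and}. It is computable from $w$, and the communication structure does not depend on $w$. Indices of sorts are read modulo $3$.

\begin{proposition}\label{pr:sound}
If $w\notin\Halt$, then $s_w\neq t_w$ holds for no finitely branching process.
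\end{proposition}

\begin{proof}
Suppose the nine disequations hold for $p$. By $(\mathrm{I}_i)$ we have $X_i\models\chi_i$ for each $i$. We prove the following for all $k\geq 0$, by induction on $k$:
\begin{enumerate}
\item[(A$_k$)] $X_k$ has a $\act{go}$-successor that is a ruler for $w^k$;
\item[(B$_k$)] $X_{k+1}$ is legal to depth $n+k+4$.
\end{enumerate}
No $w^k$ starts with $h$. So a legal transition with a root action that leads to a ruler for $w^k$ has label $\act{go}$. In particular (A$_0$) follows from $\chi_0$.

Assume (A$_k$), with ruler $d$, and assume (B$_j$) for all $j<k$. Then $X_{k+1}$ is legal to depth $n+k+1$. For $k\leq 2$ this follows from $\chi_{k+1}$, and for $k\geq 3$ it is (B$_{k-3}$). So Lemma~\ref{lem:two} applies to $d$.

The process $d^\circ$ is a $\act{go}$-successor of $X_k^\circ$. By $(\mathrm{L}_k)$ and Lemma~\ref{lem:all}, $d^\circ\bowtie r^\lambda_k\not\sim d^\circ\bowtie l^\lambda_k$. Hence Lemma~\ref{lem:two}(a) gives (B$_k$). In the same way $(\mathrm{S}_k)$ gives $d\bowtie r^\mu_k\not\sim d\bowtie l^\mu_k$. By Lemma~\ref{lem:two}(b), some successor $c$ of $X_{k+1}$ follows $w^k$. By (B$_k$) and Lemma~\ref{lem:recog}, $c$ is a ruler for $w^{k+1}$. This proves (A$_{k+1}$).

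Thus $X_0$ has successors that are rulers for words of infinitely many different lengths. So $p$ is not finitely branching.
\end{proof}

\begin{proposition}\label{pr:complete}
If $w\in\Halt$, then $s_w\neq t_w$ holds for some closed term.
\end{proposition}

\begin{proof}
Let $K$ be least such that $w^K$ starts with $h$, and put $L=n+K+4$. For $k\leq K$ let $R_k$ be the deterministic ruler of sort $k$ for $w^k$ in which each $\act{end}$ action is followed by $\act{tail}^L.0$. Take
\[
p=\sum_{k<K}\act{go}.R_k+\act{stop}.R_K ,
\]
where each root action has the sort of the ruler that it guards. Then $X_i$ behaves as the sum of the summands of sort $i$. The only illegal transitions are the last ones of the tails, so each $X_i$ is legal to depth $L$. Hence $(\mathrm{I}_i)$ holds.

Each $\act{go}$-successor $d$ of $X_i$ is, up to $\sim$, a ruler $R_k$ with $k<K$. Then $X_{i+1}$ has the successor $R_{k+1}$, which follows $w^k$ by Lemma~\ref{lem:recog}. Moreover $X_{i+1}$ is legal to depth $n+k+4$.

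By Lemma~\ref{lem:two}(a), for every such $d$ the process $d^\circ\bowtie l^\lambda_i$ has degree $1$ and $d^\circ\bowtie r^\lambda_i$ has degree $2$. So no process of the first kind is bisimilar to one of the second kind, even for different rulers. Hence $(\mathrm{L}_i)$ holds. By Lemma~\ref{lem:two}(b), $d\bowtie l^\mu_i$ always has degree $2$ and $d\bowtie r^\mu_i$ has degree $1$. Hence $(\mathrm{S}_i)$ holds.
\end{proof}

By these two propositions, $s_w=t_w$ is valid modulo bisimulation iff $w\notin\Halt$. This proves Theorem~\ref{thm:bis}. The construction has a further consequence.

\begin{corollary}
There is an equation that holds modulo bisimulation for all finitely branching processes, but fails for a countably branching process.
\end{corollary}

\begin{proof}
Take $w\notin\Halt$. Then $s_w=t_w$ holds for finitely branching processes, by Proposition~\ref{pr:sound}. The proof of Proposition~\ref{pr:complete} shows that it fails for $\sum_{k\geq 0}\act{go}.R_k$, where the rulers now have infinite tails.
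\end{proof}

\section{Decorated traces and simulations}\label{sec:queue}

This section proves Theorem~\ref{thm:spectrum}. It uses a different communication structure.

\subsection{A queue program}

Let $\Delta=\Gamma\cup\{\lhd\}$. The set $Q$ of {\em control states} consists of the pairs in $(\Gamma\cup\{\rhd\})\times\Gamma$ and two further states $q_1$ and $q_2$. A {\em configuration} is a control state together with a {\em queue} in $\Delta^+$.

An {\em instruction} is a quadruple $\iota=(q,a,b,q')$ with $q,q'\in Q$, $a\in\Delta\cup\{\varepsilon\}$ and $b\in\Delta$. It is applicable in control state $q$ if the queue starts with $a$. It removes $a$, appends $b$ and moves to $q'$. The set $I$ consists of the following instructions, for all $(u,v)\in Q$ and $z\in\Gamma$:
\[
\bigl((u,v),z,f(u,v,z),(v,z)\bigr),\quad
\bigl((u,v),\lhd,f(u,v,\lhd),q_1\bigr),\quad
(q_1,\varepsilon,\Box,q_2),\quad
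\bigl(q_2,z,\lhd,(\rhd,z)\bigr).
\]
The {\em halting} instructions are those that apply in control state $(\rhd,h)$.

Represent $w=w_1\cdots w_n$ by the control state $q_w=(\rhd,w_1)$ and the queue $v_w=w_2\cdots w_n\lhd$. The program is deterministic, and takes the representation of $w$ to that of $\nx(w)$ in $n+2$ steps. So its run from $(q_w,v_w)$ contains a halting instruction iff $w\in\Halt$.

\subsection{The two terms}

The {\em atoms} are the elements of the disjoint union of $I$, $\Delta$, $Q$ and $\{\act{err},\act{hit}\}$. The actions are the non-empty multisets of atoms with multiplicities at most $3$, together with three {\em special} actions $\act{clock}$, $\act{tick}$ and $\act{done}$. An atom is identified with its singleton, and $\varepsilon$ with the empty multiset. Communication is defined as follows.
\begin{itemize}
\item Two multisets communicate to their sum, with multiplicities truncated at $3$.
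\item A special action $e$ and a multiset $m$ communicate to $\act{done}$ if $e=\act{done}$ or $\act{hit}\in m$, and to $\act{tick}$ otherwise.
\item Two special actions do not communicate.
\end{itemize}
This is associative. Truncated addition is associative. A product with exactly one special factor is $\act{done}$ if $\act{done}$ or $\act{hit}$ occurs in it, and $\act{tick}$ otherwise. A product with two special factors is undefined, however it is bracketed. The multisets that we allow below have multiplicities at most $2$, so truncation plays no further role.

For $\iota=(q,a,b,q')$ put $[\iota]=\iota+b+q'$. Let $\eta_\iota$ be $\act{hit}$ if $\iota$ is halting, and $\varepsilon$ otherwise. Define
\[
X=\nabla_\Delta(x),\qquad Y=\nabla_Q(x),\qquad C=\nabla_{\{\act{clock}\}}(x),\qquad
D=\nabla_{\{[\iota]\,\mid\,\iota\in I\}}\bigl(\nabla_I(x)\parallel X\parallel Y\bigr).
\]
In each step, $D$ announces an instruction. Meanwhile its copy of $X$ performs the appended letter, and its copy of $Y$ performs the new control state.

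Let $S$ consist of the multisets $[\iota]+\eta_\iota$. Let $S'$ consist of the multisets
\[
[\iota]+\eta_\iota+\hat a+\hat q+e\qquad\text{with }\iota=(q,a,b,q')\in I\text{ and }\hat q\in Q,
\]
where
\begin{itemize}
\item $\hat a\in\Delta$ if $a\neq\varepsilon$, and $\hat a=\varepsilon$ if $a=\varepsilon$;
\item $e\in\{\varepsilon,\act{err}\}$, and $e=\act{err}$ is allowed only if $(\hat q,\hat a)\neq(q,a)$.
\end{itemize}
Let $G=\act{err}.\act{hit}.0+m_0.0$, where $m_0$ is the multiset $\act{err}+\act{hit}$. Writing $v_w.X$ for $X$ prefixed by the letters of $v_w$, we define
\begin{align*}
t^w&=\nabla_{\{\act{tick},\act{done}\}}\bigl(C\parallel\nabla_S(D\parallel\act{hit}.0)\bigr),\\
u^w&=\nabla_{\{\act{tick},\act{done}\}}\bigl(C\parallel\nabla_{S'}(D\parallel v_w.X\parallel q_w.Y\parallel G)\bigr).
\end{align*}
We call the components $v_w.X$ and $q_w.Y$ the two {\em readers}.

Each step of either term involves $C$ and $D$. Its label is $\act{done}$ if the announced instruction is halting, and $\act{tick}$ otherwise. A multiset in $S'$ contains exactly one instruction $\iota$, so it splits over the components in only one way. Namely, $D$ contributes $[\iota]$, the readers contribute $\hat a$ and $\hat q$, and $G$ contributes $\eta_\iota+e$. A step of $u^w$ is {\em faulty} if $(\hat q,\hat a)\neq(q,a)$.

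\begin{proposition}\label{pr:queue}
If $w\notin\Halt$, then $t^w\sqsubseteq_{RS}u^w$ for every interpretation of $x$. If $w\in\Halt$, then $t^w\not\sqsubseteq_T u^w$ for some closed term $x$.
\end{proposition}

\begin{proof}
Let $w\notin\Halt$. We describe how $u^w$ answers the steps of $t^w$. It makes the same moves in $C$ and $D$.

After $k$ steps, the copy of $X$ in $D$ has traversed a path of length $k$. The first reader walks through the prefix $v_w$ and then along this same path. It has made at most $k$ moves and $v_w$ is non-empty, so a further move is always available. Likewise, the second reader performs $q_w$ and then follows the path of the copy of $Y$ in $D$. It has made exactly $k$ moves, so one further move is available. The next moves of the readers along these paths supply $\hat q$ and, if required, $\hat a$. The component $G$ contributes $\act{err}$ in the first faulty step, and $\act{hit}$ when a halting instruction is announced.

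We must check that $G$ can do this. As long as no step is faulty, the announced instructions form the run of the program from $(q_w,v_w)$. Indeed, by induction the unread part of the first path is the queue, and the unread letter of the second is the control state. This run contains no halting instruction. So a halting instruction can only be announced in or after the first faulty step. Moreover $t^w$ announces at most one. Hence $G$ can always contribute as required.

The pairs of states that are reached in this way form a simulation. For each such pair, the right-hand state has no initial action that the left-hand state lacks. This is because $C$ and $D$ are in the same states on both sides, and $\act{hit}$ has been used on both sides or on neither. So the simulation is a ready simulation.

Now let $w\in\Halt$. Let $\iota_1,\ldots,\iota_K$ be the run up to its first halting instruction, with appended letters $b_1,\ldots,b_K$ and new control states $q'_1,\ldots,q'_K$. Interpret $x$ as
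\[
\iota_1.\cdots.\iota_K.0\ +\ b_1.\cdots.b_K.0\ +\ q'_1.\cdots.q'_K.0\ +\ \act{clock}^K.0 .
\]
Then $t^w$ has the trace $\act{tick}^{K-1}\act{done}$. In $u^w$, the component $D$ can only announce this run, and each reader has only one path to follow. So no step is faulty, $G$ never moves, and $\act{done}$ never occurs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spectrum}]
Put $s_1=t^w+u^w$ and $r_1=u^w$. If $w\notin\Halt$, then all instances of $s_1$ and $r_1$ are ready simulation equivalent, by Proposition~\ref{pr:queue}. If $w\in\Halt$, then some closed instances have different traces. This proves (a).

Fix an action $a$, and put $s_{n+1}=a.s_n+a.r_n$ and $r_{n+1}=a.s_n$. We claim that, under each closed substitution,
\[
s_{n+1}=_{(n+1)S}r_{n+1}\quad\text{iff}\quad s_n=_{nS}r_n .
\]
Then (b) follows from (a) by induction on $n$. We use three standard facts. First, $p\sqsubseteq_{(n+1)S}q$ implies $p=_{nS}q$. Second, $p\sqsubseteq_{(n+1)S}q$ holds iff $q\sqsubseteq_{nS}p$ and each transition of $p$ is matched by one of $q$ with $\sqsubseteq_{(n+1)S}$-related targets. Third, $=_{nS}$ is a congruence for prefixing and choice.

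Suppose $s_n=_{nS}r_n$. Each transition of $r_n$ is a transition of $s_n$, so $r_n\sqsubseteq_{(n+1)S}s_n$ by the second fact. By the third fact, $s_{n+1}=_{nS}r_{n+1}$. The second fact, applied in both directions, now gives $s_{n+1}=_{(n+1)S}r_{n+1}$. Conversely, this equivalence implies $r_n\sqsubseteq_{(n+1)S}s_n$, and hence $s_n=_{nS}r_n$.

For (c), if $w\notin\Halt$, then $s_2=r_2$ is valid modulo $=_{2S}$. If $w\in\Halt$, take an instance in which $s_1$ and $r_1$ have different traces. Then $a$, together with the set of traces of $r_1$, is a possible future of $s_2$ but not of $r_2$.
\end{proof}

\section{An action that cannot be encapsulated}\label{sec:tau}

This section proves Theorem~\ref{thm:tau}. Fix a language $\Lang_\tau(A,\gamma)$. The {\em size} of a term is its number of symbols. An occurrence of a variable is {\em active} if it is in the scope of merges, encapsulations and relabellings only.

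A {\em ruloid} for a term $t$ is a rule $\frac{H}{t\goto{a}t'}$ that is obtained by applying the transition rules along the structure of $t$. Each time an occurrence of a variable $x$ is reached, one adds to $H$ a premise $x\goto{b}y$ with a fresh variable $y$. The following facts are routine, by induction on $t$. The first is the counterpart for this language of \cite[Proposition~8]{BFG04}.
\begin{itemize}
\item $\sigma(t)\goto{a}p$ iff there is a ruloid $\frac{H}{t\goto{a}t'}$, and an extension of $\sigma$ to its fresh variables, under which $H$ holds and $t'$ becomes $p$.
\item The premises belong to distinct occurrences of variables in $t$. In $t'$ these occurrences have been replaced by the fresh variables. Each fresh variable occurs exactly once in $t'$, and is active.
\item Each other active occurrence in $t$ is still present and active in $t'$.
\item The size of $t'$ is at most that of $t$. Up to renaming, $t$ has finitely many ruloids.
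\end{itemize}

\begin{definition}[cf.\ \cite{dS85}]
Let $\simeq_0$ relate all terms. Let $t\simeq_{n+1}u$ hold if for each ruloid $\frac{H}{t\goto{a}t'}$, with variables fresh for both $t$ and $u$, there is a ruloid $\frac{H}{u\goto{a}u'}$ with $t'\simeq_n u'$, and vice versa. The terms $t$ and $u$ are {\em formal hypothesis bisimilar} if $t\simeq_n u$ for all $n$.
\end{definition}

Up to renaming there are finitely many pairs of terms of a given maximal size. On these pairs the decreasing sequence of relations $\simeq_n$ can be computed, and it becomes constant. So formal hypothesis bisimilarity is decidable. By the first fact above, the closed instances of formal hypothesis bisimilar pairs form a bisimulation. Thus Theorem~\ref{thm:tau} follows from the next proposition.

\begin{proposition}\label{pr:fh}
If $t_0=u_0$ is valid modulo bisimulation in $\Lang_\tau(A,\gamma)$, then $t_0\simeq_n u_0$ for all $n$.
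\end{proposition}

Fix $n$, and let $s$ bound the sizes of $t_0$ and $u_0$. For each variable in these terms take a separate tree of depth $n$. Its edges are labelled by actions, and each node at depth less than $n$ has $2s$ children for each action. Put $D=(2s|A|+2)^s$. Assign to the nodes $v$ of these trees distinct positive multiples $K_v$ of $D+1$, and define closed terms
\[
M_v=\sum_{0\leq j<K_v}\tau.\tau^j.0,\qquad\qquad
g_v=\tau.M_v+\sum_{v\goto{a}v'}a.g_{v'} .
\]
A {\em filling} is a term of size at most $s$ in which each occurrence of a variable has been replaced by some $g_v$ or $\tau^j.0$. In the first case we say that the node $v$ {\em occurs} at that place. A filling is {\em tidy} if all occurrences of non-root nodes in it are active.

\begin{lemma}\label{lem:degree}
\begin{enumerate}
\item[(a)] A filling has degree at most $D$. Each successor of it is either a filling, or arises from a single step $g_v\goto{\tau}M_v$. In the latter case its degree lies between $K_v$ and $K_v+D$.
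\item[(b)] In two bisimilar tidy fillings, each non-root node occurs equally often.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Each $g_v$ and each $\tau^j.0$ has at most $2s|A|+1$ transitions. The number of transitions plus one is submultiplicative under $+$ and $\parallel$. So a filling has at most $D$ transitions.

As $\tau$ does not communicate, a step $g_v\goto{\tau}M_v$ is made alone. It leads to a process $E[M_v]$, where the hole of $E$ is active and $E[0]$ is a filling. This process has at most $K_v+D$ transitions. Since $\tau$ cannot be encapsulated, it has the successors $E[\tau^j.0]$ for $j<K_v$. Their longest paths have different lengths, so its degree is at least $K_v$.

(b) The last argument shows that any finite process with $M_v$ in an active position has degree at least $K_v>D$. So the only successors of $E[M_v]$ with degree at most $D$ are the fillings $E[\tau^j.0]$.

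Let $v$ be a non-root node. A {\em $v$-round} consists of two $\tau$-steps. The first leads to a process whose degree lies between $K_v$ and $K_v+D$, and the second to a process of degree at most $D$. These intervals are disjoint for different nodes. So a $v$-round from a tidy filling replaces one occurrence of $v$ by some $\tau^j.0$, and changes nothing else. Conversely, each occurrence of $v$ allows such a round. Hence the number of occurrences of $v$ is the largest number of consecutive $v$-rounds. This number is invariant under $\sim$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:fh}]
Call the variables of $t_0$ and $u_0$ {\em old}, and all others {\em new}. A triple $(t,u,\sigma)$ has {\em level $m$} if the following conditions hold.
\begin{itemize}
\item The terms $t$ and $u$ have size at most $s$ and contain the same new variables. Each of these occurs exactly once in $t$ and once in $u$, and both occurrences are active.
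\item The map $\sigma$ sends each old variable to the root of its tree. It sends the new variables of $t$ injectively onto an antichain $R$ of non-root nodes of depth at most $m$.
\item $\sigma(t)\sim\sigma(u)$, where a node $v$ stands for $g_v$.
\end{itemize}
By validity, $(t_0,u_0)$ gives a triple of level $0$. We show by downward induction on $m\leq n$ that level $m$ implies $t\simeq_{n-m}u$. This is trivial for $m=n$.

Let $m<n$. By symmetry it suffices to match a ruloid $\frac{H}{t\goto{a}t'}$. For each premise $x\goto{b}y$, let $\sigma(y)$ be a $b$-child of $\sigma(x)$. We choose these children to be distinct. If $x$ is old, we also choose $\sigma(y)$ such that its subtree contains no element of $R$. This is possible, because $R$ and $H$ have at most $s$ elements each. Let $N$ be the set of chosen children. It is disjoint from $R$. The non-root nodes in $\sigma(t')$ occur once each, and they form an antichain $R'$ that consists of $N$ and the nodes of $R$ that did not move.

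The transition $\sigma(t)\goto{a}\sigma(t')$ is matched by some $\sigma(u)\goto{a}q$ with $q\sim\sigma(t')$. By Lemma~\ref{lem:degree}(a), $q$ is a filling. So this transition is an instance of a ruloid $\frac{H'}{u\goto{a}u'}$, in which the fresh variables stand for a multiset $N'$ of children. The filling $q$ is tidy. By Lemma~\ref{lem:degree}(b), its non-root nodes are exactly those of $R'$, each occurring once.

We claim that $N'$ is disjoint from $R$. Suppose $v$ lies in both. Then $v$ occurs in $q$, so $v\in R'$. As it occurs only once, the occurrence of $v$ that was already present in $\sigma(u)$ must have moved. So a child of $v$ belongs to $R'$ as well. This contradicts that $R'$ is an antichain.

It follows that $N'=R'\setminus R=N$. A node determines its parent and the label of the edge that enters it, and $\sigma$ is injective on the variables of $t$ and $u$. So $H'=H$ after renaming the fresh variables, and then $q=\sigma(u')$. Now $(t',u',\sigma)$ has level $m+1$. By induction, $t'\simeq_{n-m-1}u'$.
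\end{proof}

\section{Applications}\label{sec:appl}

\subsection{Axiomatizations}

A $\Pi^0_1$-complete set is not recursively enumerable. So Corollary~\ref{cor:acp} has the following consequence.

\begin{corollary}
Consider ACP over the structure of Corollary~\ref{cor:acp}, and any semantics in the spectrum from traces to bisimulation. No proof system with a recursively enumerable set of theorems proves precisely the valid equations. In particular, there is no finite basis. For bisimulation this holds already over a handshaking structure.
\end{corollary}

The statement covers proof systems with auxiliary operators, conditional axioms or effective induction principles. Propositions~\ref{pr:sound} and~\ref{pr:queue} apply to all finitely branching processes. So the statement also remains true if the variables range over the closed terms of a GSOS extension of ACP, or over processes given by finite guarded recursive specifications.

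It follows that the procedure of \cite{ABV94} cannot be upgraded to one that yields effective complete axiomatizations for open terms, even for de Simone's format. Likewise, no decidable strengthening of the symbolic bisimulations of \cite{dS85,Re00,ACI12} is complete for that format.

\subsection{Precongruence formats}

The formats of \cite{BFG04} give sufficient conditions for a decorated trace preorder to be a precongruence. That paper also observes that the failure trace format misses an operator that preserves failure traces. Theorem~\ref{thm:format} says that such gaps are unavoidable in any decidable format.

\begin{proof}[Proof of Theorem~\ref{thm:format}]
Take the language of Section~\ref{sec:queue}, two distinct actions $a$ and $b$, and a word $w$. Add three operators $f_1$, $f_2$ and $f_3$, with the rules
\[
\begin{array}{ccc}
f_1(x,y)\goto{a}a.a.u^w & f_2(x,y)\goto{a}a.u^w & f_3(x,y_1,y_2)\goto{a}u^w\\[2ex]
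\dfrac{y\goto{a}y'}{f_1(x,y)\goto{a}f_2(x,y')} &
\dfrac{y\goto{a}y_1\quad y\goto{a}y_2}{f_2(x,y)\goto{a}f_3(x,y_1,y_2)} &
\dfrac{y_1\goto{a}z_1\quad y_2\goto{b}z_2}{f_3(x,y_1,y_2)\goto{a}t^w}\ .
\end{array}
\]
The result is a finite positive GSOS specification in which all closed terms are finite processes. We show that $\sqsubseteq_N$ is a precongruence for it iff $w\notin\Halt$.

Let $w\notin\Halt$. By Proposition~\ref{pr:queue}, $t^w\sqsubseteq_{RS}u^w$ for every $x$. Hence, for all arguments,
\[
f_3(x,y_1,y_2)=_{RS}a.u^w,\qquad f_2(x,y)=_{RS}a.a.u^w,\qquad f_1(x,y)=_{RS}a.a.a.u^w .
\]
The operators of Table~\ref{tab:rules} are in de Simone's format, so they preserve $\sqsubseteq_N$ by \cite[Theorems~5--8]{BFG04}. As ${=_{RS}}\subseteq{=_N}$, so do $f_1$, $f_2$ and $f_3$.

Let $w\in\Halt$. Choose a closed term $p$ for $x$, and a trace $\varsigma$ of $t^w$ that is not a trace of $u^w$. The processes $q=a.(a.a.0+a.b.0)$ and $q'=a.a.a.0+a.a.b.0$ have the same ready traces, so $q\sqsubseteq_N q'$. But $aaa\varsigma$ is a trace of $f_1(p,q)$ and not of $f_1(p,q')$. So $f_1(p,q)\not\sqsubseteq_N f_1(p,q')$.
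\end{proof}

\section{Possible extensions}\label{sec:ext}

Our undecidability results concern two particular communication structures and the structures that contain them. They rule out a general $\omega$-complete axiomatization of ACP, but they do not settle each individual instance. We have made no attempt to keep the number of actions small, and we do not know for precisely which structures the laws are decidable. A natural test case is a single communication $\gamma(r,s)=c$, with encapsulation of all three actions allowed.

The reduction in Section~\ref{sec:queue} uses communication between more than two parties. We leave open whether handshaking suffices for the decorated trace and simulation semantics, as it does for bisimulation.

Finally, both reductions use several occurrences of the variable. In Lemma~\ref{lem:all} one occurrence supplies a ruler while another supplies all rulers at once. In Section~\ref{sec:queue} one occurrence writes the queue and another reads it. We do not know whether validity is decidable for equations in which each variable occurs at most once on either side.

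\end{document}
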